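\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{propletter}[thmletter]{Proposition}
\newtheorem{corletter}[thmletter]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\p}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\Z}{\mathbb{Z}}

\title[HNN-extensions of a fixed group]{Outer automorphism groups of HNN-extensions of a fixed group containing a free subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

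\begin{document}

\begin{abstract}
Let $H$ be any finitely generated group with a non-abelian free subgroup. We prove that there is a countable group $C$ such that, for every countable group $Q$, some HNN-extension of $H$ has outer automorphism group $Q\times C$. The factor $C$ cannot always be removed, even for simple $H$. Thus a conjecture of Logan is false as it stands, but true up to a fixed direct factor. We can take $C=1$ for all hyperbolic triangle groups, for Thompson's groups $T$ and $V$, and whenever $H$ is centreless and either acylindrically hyperbolic or linear. We also determine exactly which finitely generated acylindrically hyperbolic groups have HNN-extensions realising every countable group.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Matumoto, there is no restriction on which groups occur as outer automorphism groups \cite{Mat}. If $G$ is finitely generated then $\out(G)$ is countable, and Bumagin--Wise showed that all countable groups arise in this way \cite{BW}. Minasyan showed that $G$ may be chosen to be simple with property (T) \cite{Min}. Chifan--Ioana--Osin--Sun showed that $G$ may instead be chosen to be an acylindrically hyperbolic quotient of any given non-cyclic torsion-free hyperbolic group \cite{CIOS}.

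Logan considered the problem in which $G$ must be an HNN-extension of a group fixed in advance. Call a finitely generated group $H$ a \emph{Bumagin--Wise base} if every countable group is isomorphic to $\out(G)$ for some HNN-extension $G$ of $H$ (always with one stable letter). Write $T_{p,q,r}=\langle a,b; a^p,b^q,(ab)^r\rangle$. Logan's main theorem is that $T_{p,p,p}$ is a Bumagin--Wise base for $p\geq6$ \cite{Log}. For general $p,q,r\geq6$ he realised each countable group up to index two, and for all hyperbolic triangle groups he had earlier realised each finitely generated group up to finite index \cite{Log16}. He proposed, as a ``quasi-conjecture'', that any group with sufficiently many subgroups is a Bumagin--Wise base, and suggested that a non-abelian free subgroup should suffice \cite[Section 1]{Log}.

Logan's method needs three things of $H$: Serre's property FA, a non-trivial outer automorphism of odd or infinite order, and a malcharacteristic free subgroup of rank two. Guirardel--Levitt have since shown that random subgroups of free groups are malcharacteristic \cite{GL}, but the first requirement excludes free groups in any case. In this paper we remove all three requirements and settle the conjecture in its suggested form.

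\p{Main theorems}
A subgroup $F\leq H$ is \emph{determining} if the identity is the only automorphism of $H$ which fixes $F$ pointwise.

\begin{thmletter}\label{thm:main}
Let $H$ be a finitely generated group containing a non-abelian free subgroup. There is a countable group $C$ with the following property. For every countable group $Q$ there is an HNN-extension $G$ of $H$, with free associated subgroups, such that
\[
\out(G)\cong Q\times C\qquad\text{and}\qquad\aut(G)\cong G\rtimes(Q\times C).
\]
If $H$ is centreless and has a determining non-abelian free subgroup then we may take $C=1$.
\end{thmletter}

The free subgroup is necessary in Theorem \ref{thm:main}, since there are only countably many HNN-extensions of $H$ over cyclic subgroups. The group $C$ is described in Section \ref{sec:hnn}. Determining free subgroups are very common.

\begin{propletter}\label{prop:examples}
A finitely generated group $H$ has a determining non-abelian free subgroup in each of the following cases:
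\begin{enumerate}
\item $H$ acts on a Gromov hyperbolic space with two independent loxodromic elements (for example, $H$ is acylindrically hyperbolic);
\item $H$ is one of Thompson's groups $T$ and $V$;
\item $H$ has a quotient which is linear over a field and not virtually soluble.
\end{enumerate}
\end{propletter}

Logan's groups are \emph{automorphism-induced}, meaning that they have the form $H\ast_{(K,\phi)}=\langle H,t; tkt^{-1}=\phi(k), k\in K\rangle$ with $\phi\in\aut(H)$. We determine which automorphisms can be used.

\begin{thmletter}\label{thm:induced}
Let $H$ be a finitely generated centreless group with a determining non-abelian free subgroup, and let $\phi\in\aut(H)$. If $\phi^2$ is not inner then for every countable group $Q$ there is a free subgroup $K$ such that $G=H\ast_{(K,\phi)}$ satisfies $\out(G)\cong Q$ and $\aut(G)\cong G\rtimes Q$. If $\phi^2$ is inner then $\out(H\ast_{(K,\phi)})\neq1$ for every $K\leq H$.
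\end{thmletter}

\p{Obstructions}
The next two theorems show that the conjecture is false without the factor $C$, even if arbitrary associated subgroups are allowed. An automorphism is \emph{fixed-point-free} if it fixes no non-trivial element. In particular, the trivial group has such an automorphism.

\begin{thmletter}\label{thm:centre}
Let $H$ be a finitely generated group with finite centre and with a determining non-abelian free subgroup. Then $H$ is a Bumagin--Wise base if and only if $Z(H)$ has a fixed-point-free automorphism.
\end{thmletter}

\begin{thmletter}\label{thm:simple}
There is a two-generator simple group which contains a non-abelian free subgroup and is not a Bumagin--Wise base.
\end{thmletter}

Theorem \ref{thm:criterion} characterises the groups for which $C=1$ is possible in Theorem \ref{thm:main}. For centreless $H$, it is enough that the trivial group can be realised.

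\p{Examples}
Combining these results gives complete answers for several families.

\begin{corletter}\label{cor:list}\leavevmode
\begin{enumerate}
\item A finitely generated acylindrically hyperbolic group is a Bumagin--Wise base if and only if its centre has a fixed-point-free automorphism.
\item For $p,q,r\geq2$, the group $T_{p,q,r}$ is a Bumagin--Wise base if and only if $1/p+1/q+1/r<1$. For $T_{p,p,p}$ with $p\geq4$, automorphism-induced HNN-extensions suffice.
\item For $n\geq2$, the group $\mathrm{SL}_n(\Z)$ is a Bumagin--Wise base if and only if $n$ is odd.
\item Thompson's groups $T$ and $V$ are Bumagin--Wise bases.
\end{enumerate}
\end{corletter}

\p{Maximal locally free subgroups}
As in \cite{Log}, we write $Q=M/\Gamma$ with $M$ free, use $\Gamma$ as the edge group, and let $M$ act by modifying the stable letter. Automorphisms of this kind were analysed by Bass--Jiang \cite{BJ}. The difficulty is to exclude all other automorphisms when nothing is known about $H$. We choose a basis of $M$ one element at a time, and destroy each potential automorphism if we can. The main work is to identify the automorphisms which cannot be destroyed. For this we place the associated subgroups inside \emph{maximal locally free} subgroups of $H$. An indestructible automorphism which made $H$ non-elliptic in the Bass--Serre tree would let us enlarge one of these subgroups by ping-pong. This argument replaces property FA.

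In contrast with Logan's construction, ours is not explicit, and we make no claim about functoriality or residual finiteness.

\p{Outline of the paper}
Section \ref{sec:hnn} fixes notation for HNN-extensions, and Section \ref{sec:small} collects the facts we need about free groups. Section \ref{sec:rigid} identifies the indestructible automorphisms. Theorems \ref{thm:main} and \ref{thm:induced} are proved in Section \ref{sec:construction}, and Theorems \ref{thm:centre} and \ref{thm:simple} in Section \ref{sec:obstructions}. Section \ref{sec:determining} contains the proofs of Proposition \ref{prop:examples} and Corollary \ref{cor:list}. We end with some questions.

\section{HNN-extensions and matchings}\label{sec:hnn}

In this section we encode HNN-extensions of $H$ as subgroups of $H\times H$ and describe their evident automorphisms. Throughout the paper $H$ is finitely generated. We write $\ad_g$ for the map $h\mapsto ghg^{-1}$ and compose maps from right to left.

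\p{Matchings}
The coordinates of $x\in H\times H$ are denoted $x_1,x_2$, and the projections of $A\leq H\times H$ are denoted $A_1,A_2$. A \emph{matching} is a subgroup $\Gamma\leq H\times H$ on which both projections are injective. The HNN-extensions of $H$ are exactly the groups
\[
G_\Gamma=\langle H,t;\ tx_1t^{-1}=x_2,\ x\in\Gamma\rangle
\]
with $\Gamma$ a matching. We call $\Gamma$ \emph{proper} if $\Gamma_1,\Gamma_2\neq H$. Only countably many matchings are finitely generated, and all the others are proper.

Define homomorphisms $\lambda_1,\lambda_2\colon H\times H\to G_\Gamma$ by $\lambda_1(x)=x_1$ and $\lambda_2(x)=t^{-1}x_2t$. By Britton's lemma,
\begin{equation}\label{eq:britton}
\lambda_1(x)=\lambda_2(x)\text{ in }G_\Gamma\quad\Longleftrightarrow\quad x\in\Gamma.
\end{equation}
The Bass--Serre tree $X_\Gamma$ has an edge $e$ whose endpoints $v_1$ and $v_2=t^{-1}v_1$ have stabilisers $H$ and $t^{-1}Ht$. The stabiliser of $e$ is $\lambda_1(\Gamma)=\lambda_2(\Gamma)$. The group $G_\Gamma$ is transitive on vertices and on edges, and it preserves the orientation in which $ge$ points towards $gv_1$.

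If $\Gamma\leq\Gamma'$ are matchings then the natural map $G_\Gamma\to G_{\Gamma'}$ is injective on each vertex stabiliser. It induces an equivariant map $X_\Gamma\to X_{\Gamma'}$ of oriented trees. A \emph{turn} is a pair of distinct edges with a common vertex.

\begin{lemma}\label{lem:stable}
Let $\Gamma$ be a matching, let $Y\subseteq X_\Gamma$ be a subtree whose turns lie in finitely many $G_\Gamma$-orbits, and let $1\neq g\in G_\Gamma$. There is a finite set $B\subseteq H$ with the following property. If $\Gamma'\geq\Gamma$ is a matching with $\Gamma'_i\cap B=\Gamma_i\cap B$ for $i=1,2$, then $Y$ embeds in $X_{\Gamma'}$ and $g\neq1$ in $G_{\Gamma'}$.
\end{lemma}

\begin{proof}
If one edge of a turn points towards the common vertex and the other points away, then they have distinct images. Every other turn is a translate of $\{e,he\}$ with $h\in H\setminus\Gamma_1$, or of $\{te,hte\}$ with $h\in H\setminus\Gamma_2$. Its edges are identified exactly when $h\in\Gamma_1'$, respectively $h\in\Gamma_2'$. Thus a finite set $B$ ensures that the map is locally injective, and hence injective, on each of $Y$ and $[v_1,gv_1]$. If $gv_1\neq v_1$ then the image of $g$ moves a vertex. Otherwise $g\in H$, and $H$ embeds in $G_{\Gamma'}$.
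\end{proof}

\p{The evident automorphisms}
Let $P$ be the group of automorphisms $\gamma$ of $H\ast\langle t\rangle$ with $\gamma(H)=H$ and $\gamma(t)\in Ht$. It is countable. If $\gamma|_H=\delta$ and $\gamma(t)=c^{-1}t$, put
\[
\gamma\cdot(x_1,x_2)=\bigl(\delta(x_1),\,c\,\delta(x_2)c^{-1}\bigr).
\]
This is an action of $P$ on $H\times H$, and $\gamma\lambda_i(x)=\lambda_i(\gamma\cdot x)$. If $\gamma\cdot\Gamma=\Gamma$ then $\gamma$ induces an automorphism of $G_\Gamma$. The induced automorphism determines $\gamma$, so we use the same name for both.

There is a homomorphism $\mu\colon H\times H\to P$ given by
\[
\mu_m|_H=\ad_{m_1},\qquad \mu_m(t)=m_1m_2^{-1}t.
\]
Direct calculation gives $\mu_m\cdot x=mxm^{-1}$ and $\gamma\mu_m\gamma^{-1}=\mu_{\gamma\cdot m}$. The kernel of $\mu$ is $\{(z,z): z\in Z(H)\}$. If $k\in\Gamma$ then $\mu_k$ induces the inner automorphism $\ad_{k_1}$ of $G_\Gamma$.

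For $L_1,L_2\leq H$ define
\[
C(L_1,L_2)=\{\gamma\in P:\gamma\cdot x=x\text{ for all }x\in L_1\times L_2\}.
\]
This group contains the \emph{central twists} $\mu_{(1,z)}$, $z\in Z(H)$, which form a copy of $Z(H)$. If $L_1$ and $L_2$ are determining then it contains nothing else.

\begin{lemma}\label{lem:inner}
Let $\Gamma$ be a proper matching. If $\gamma\in P$ induces the inner automorphism $\ad_g$ of $G_\Gamma$, then $g=k_1$ and $\gamma=\mu_k$ for some $k\in\Gamma$.
\end{lemma}

\begin{proof}
As $\Gamma$ is proper, each of $H$ and $t^{-1}Ht$ fixes only one vertex. The element $g$ normalises both groups, so it fixes $e$.
\end{proof}

\begin{lemma}\label{lem:out}
Let $M$ be a matching, let $\Gamma\trianglelefteq M$ be a proper matching, and let $C\leq P$ fix $M$ pointwise. Suppose that the homomorphism $M\times C\to P$, $(m,\gamma)\mapsto\mu_m\gamma$, is injective, and that every automorphism of $G=G_\Gamma$ has the form $\ad_g\mu_m\gamma$. Then $\out(G)\cong (M/\Gamma)\times C$ and $\aut(G)\cong G\rtimes\out(G)$.
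\end{lemma}

\begin{proof}
If $\mu_m\gamma=\ad_g$ then Lemma \ref{lem:inner} and injectivity give $m\in\Gamma$, $\gamma=1$ and $g=m_1$. So the surjection $M\times C\to\out(G)$ has kernel $\Gamma\times1$. Taking $(m,\gamma)=(1,1)$ shows that $Z(G)=1$.

The automorphism $\nu_m=\ad_{m_1}^{-1}\mu_m$ fixes $H$ pointwise and sends $t$ to $m_2^{-1}tm_1$. Hence $m\mapsto\nu_m$ is a homomorphism which is trivial on $\Gamma$, and its image commutes with $C$. The map $(m\Gamma,\gamma)\mapsto\nu_m\gamma$ is the required splitting.
\end{proof}

\section{Small matchings}\label{sec:small}

In this section we describe the finite stages of the construction. A group is \emph{locally free} if its finitely generated subgroups are free. By Zorn's lemma, each free subgroup of $H$ lies in a maximal locally free subgroup.

Until the end of Section \ref{sec:construction}, let $\Lambda_1$ and $\Lambda_2$ be non-abelian maximal locally free subgroups of $H$, and let $\Pi\leq H\times H$ be of one of two types.
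\begin{itemize}
\item[I.] $\Pi=\Lambda_1\times\Lambda_2$.
\item[II.] $\Pi=\{(h,\phi(h)):h\in\Lambda_1\}$, where $\Lambda_1$ is determining, $\phi\in\aut(H)$, $\phi^2$ is not inner, and $\Lambda_2=\phi(\Lambda_1)$.
\end{itemize}
In both cases $\Pi_i=\Lambda_i$. Hence $\Pi$ is centreless, and $C(\Lambda_1,\Lambda_2)$ is the pointwise stabiliser of $\Pi$ in $P$.

\p{Adjoining free generators}
An element $g$ is \emph{transverse} to a subgroup $L$ if $g\neq1$ and $\langle g\rangle\cap L=1$. The next lemma is a standard application of Stallings' graphs \cite{Sta}.

\begin{lemma}\label{lem:free}
Let $F$ be a non-abelian free group of finite rank, let $L\leq F$ be finitely generated of infinite index, and let $1\neq g\in F$.
\begin{enumerate}
\item The elements $a$ such that $aga^{-1}$ is not transverse to $L$ form finitely many cosets $La$.
\item Suppose that $g$ is transverse to $L$ and that $B\subseteq F$ is finite. For all large $n$, the subgroup $\langle L,g^n\rangle$ is the free product $L\ast\langle g^n\rangle$, has infinite index, and meets $B$ in $L\cap B$.
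\end{enumerate}
\end{lemma}

\begin{proof}
Write $g$ as a reduced word $ucu^{-1}$ with $c$ cyclically reduced. The Schreier graph of $L$ consists of a finite connected graph $\Theta$, containing the base vertex, with trees attached.

(1) If $ag^na^{-1}\in L$ with $n\geq1$ then $c^n$ labels a cyclically reduced loop at $Lau$. This loop lies in $\Theta$, so there are finitely many possibilities for $La$.

(2) Consider the rays from the base vertex labelled $ucc\cdots$ and $uc^{-1}c^{-1}\cdots$. The vertices $Luc^n$, $n\in\Z$, are distinct, so each ray eventually runs outwards in an attached tree. The rays have no common tail, as otherwise a non-trivial power of $g$ would be conjugate to its inverse. Enlarge $\Theta$ to contain all vertices common to the two rays, and the paths from the base vertex labelled by elements of $B$.

For large $r$ and $s$, add to $\Theta$ the initial segments labelled $uc^r$ and $uc^{-s}$. These end at two distinct vertices of degree one, which we identify. The resulting graph is folded, because $c$ is cyclically reduced, and it represents $L\ast\langle g^{r+s}\rangle$. It has a vertex of degree two, so this subgroup has infinite index. It contains $\Theta$, so no element of $B\setminus L$ labels a loop at the base vertex.
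\end{proof}

A finitely generated matching $M\leq\Pi$ is \emph{small} if it has an \emph{envelope}: a finitely generated group $A$ with $M\leq A\leq\Pi$ such that $A_i$ is non-abelian and $[A_i:M_i]=\infty$ for $i=1,2$. The trivial matching is small. A finitely generated subgroup of $\Pi$ containing an envelope is again an envelope.

Let $B\subseteq H$ be finite. We call $x\in A$ \emph{admissible} for $(M,A,B)$ if, for $i=1,2$,
\[
x_i\neq1,\quad\langle M_i,x_i\rangle=M_i\ast\langle x_i\rangle,\quad[A_i:\langle M_i,x_i\rangle]=\infty,\quad\langle M_i,x_i\rangle\cap B=M_i\cap B.
\]
In this case $\langle M,x\rangle=M\ast\langle x\rangle$ is a small matching with envelope $A$. We call $y\in A$ \emph{transverse} if $y_i$ is transverse to $M_i$ for $i=1,2$.

\begin{lemma}\label{lem:admissible}
Let $M$ be small with envelope $A$, and let $B\subseteq H$ be finite.
\begin{enumerate}
\item If $y\in A$ is transverse then $y^n$ is admissible for all large $n$.
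\item If $y\in A$ and $y_1,y_2\neq1$ then some $A$-conjugate of $y$ is transverse.
\item The admissible elements generate $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{lem:free}(2). For (2), Lemma \ref{lem:free}(1) shows that the elements $a$ with $aya^{-1}$ not transverse form finitely many right cosets of the two subgroups $\{a\in A:a_i\in M_i\}$. These subgroups have infinite index, so finitely many of their cosets cannot cover $A$ \cite{Neu}.

For (3), let $A^0$ be the subgroup generated by the admissible elements. By (1) it contains all transverse elements. Since $A$ is not the union of the kernels of its two projections, (2) provides a transverse element $z$. The powers of $z$ lie in distinct cosets of each of the two subgroups above. So if $y_1,y_2\neq1$ then $z^nyz^{-n}$ is transverse for large $n$, whence $y\in A^0$. Finally, for any $a\in A$ both coordinates of $az^n$ are non-trivial for large $n$. Thus $a\in A^0$.
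\end{proof}

\p{Recognising conjugations}
The following lemma is a normal form argument. A similar use of elements which are free over a subgroup appears in Brescia's work on existentially closed groups \cite[Section 4]{Bre}.

\begin{lemma}\label{lem:word}
Let $M,A,B$ be as in Lemma \ref{lem:admissible}, and let $j\in\{1,2\}$. Let $\psi\colon A\to H$ be a homomorphism with $\psi(x)\in\langle M_j,x_j\rangle$ for all admissible $x$. Then either $\psi(A)\leq M_j$, or there is $n\in M_j$ such that $\psi(y)=ny_jn^{-1}$ for all $y\in A$.
\end{lemma}

\begin{proof}
Suppose that $\psi(A)\not\leq M_j$. By Lemma \ref{lem:admissible}(3) there is an admissible $x$ with $\psi(x)\notin M_j$. Let $y$ be admissible for $(M\ast\langle x\rangle,A,B)$. Then $y$ and $xy$ are admissible for $(M,A,B)$. We work with reduced words in the basis of $\langle M_j,x_j,y_j\rangle$ formed by $x_j$, $y_j$ and a basis of $M_j$.

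The reduced word for $\psi(x)\psi(y)$ contains a letter $x_j^{\pm1}$, and all such letters precede all letters $y_j^{\pm1}$. But this element is $\psi(xy)\in M_j\ast\langle x_jy_j\rangle$, so these letters occur only in blocks $(x_jy_j)^{\pm1}$. There is therefore exactly one block, and it is $x_jy_j$. It follows that
\[
\psi(x)\in M_jx_jn^{-1}\qquad\text{and}\qquad\psi(y)\in ny_jM_j
\]
for some $n\in M_j$, and $n$ is determined by $\psi(x)$. Applying this to $y^{-1}$ gives $\psi(y)^{-1}\in ny_j^{-1}M_j$. Hence $\psi(y)=ny_jn^{-1}$. The elements $y$ under consideration generate $A$, by Lemma \ref{lem:admissible}(3).
\end{proof}

\section{Automorphisms which cannot be destroyed}\label{sec:rigid}

This section is devoted to Proposition \ref{prop:rigid}, on which all our positive results rest. Let $M$ be small, let $\Gamma\trianglelefteq M$, and write $G=G_\Gamma$ and $X=X_\Gamma$. If $x$ is admissible for $(M,A,B)$, let $\Gamma[x]$ be the normal closure of $\Gamma\cup\{x\}$ in $M\ast\langle x\rangle$. Write $G[x]$ and $X[x]$ for the corresponding group and tree. We have $\Gamma[x]\cap M=\Gamma$, and hence $\Gamma[x]_i\cap B=\Gamma_i\cap B$. So Lemma \ref{lem:stable} applies to the maps $X\to X[x]$ once $B$ is large enough.

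\begin{proposition}\label{prop:rigid}
Let $\alpha\in\aut(G)$ and let $B\subseteq H$ be finite. Suppose that
\begin{equation}\label{eq:persist}
\alpha\lambda_1(x)\text{ and }\alpha\lambda_2(x)\text{ have the same image in }G[x]
\end{equation}
whenever $A$ is an envelope of $M$ and $x$ is admissible for $(M,A,B)$. Then $\alpha=\ad_g\mu_m\gamma$ for some $g\in G$, $m\in M$ and $\gamma\in C(\Lambda_1,\Lambda_2)$.
\end{proposition}

\begin{proof}
The hypothesis remains true if we enlarge $B$, or replace $\alpha$ by $\ad_g\alpha$. Write $\beta_i=\alpha\lambda_i\colon\Pi\to G$. If $x$ is admissible then $x\notin\Gamma$, so $\beta_1(x)\beta_2(x)^{-1}$ is non-trivial in $G$ by \eqref{eq:britton}. It is trivial in $G[x]$, and vertex stabilisers embed in $G[x]$. Therefore
\begin{equation}\label{eq:nofix}
\beta_1(x)\beta_2(x)^{-1}\text{ fixes no vertex of }X\text{ when $x$ is admissible}.
\end{equation}

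\step{Step 1: every element of $\beta_1(\Pi)$ and of $\beta_2(\Pi)$ is elliptic.}
Suppose that $a=\beta_1(y)$ is hyperbolic; the argument for $\beta_2$ is the same. Then $y_1\neq1$. We may assume that $y_2\neq1$: this is automatic in type II, and in type I we are free to change $y_2$. Choose an envelope containing $y$. After conjugating we may assume that $y$ is transverse. Put $b=\beta_2(y)$. However we enlarge $B$, the element $x=y^n$ is admissible for large $n$, and then $a^n=b^n$ in $G[x]$.

The axis of $a$ has finitely many orbits of turns, so we may assume that it embeds in $X[x]$. Then $b^n$ is hyperbolic in $X[x]$, and so $b$ is hyperbolic in $X$. The convex hull of the axes of $a$ and $b$ contains only finitely many turns besides those on the axes. So we may assume that it too embeds in $X[x]$. The images of the two axes are then both equal to the axis of $a^n=b^n$ in $X[x]$. Hence $a$ and $b$ have the same axis in $X$, and $a^nb^{-n}$ fixes it pointwise. This contradicts \eqref{eq:nofix}.

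\step{Step 2: a formula for $\beta_i$ on an envelope.}
Let $A$ be an envelope. A finitely generated group of elliptic elements fixes a vertex \cite[I.6.5]{Ser}, so the fixed subtree $Y_i$ of $\beta_i(A)$ is non-empty. By \eqref{eq:nofix}, $Y_1$ and $Y_2$ are disjoint. Let $[u_1,u_2]$ be the shortest path between them, with $u_i\in Y_i$, and let $f_i$ be its edge at $u_i$. Choose $g_i\in G$ and $j(i)\in\{1,2\}$ with $g_ie=f_i$ and $g_iv_{j(i)}=u_i$. We claim that there are elements $m(i)\in M$ such that
\begin{equation}\label{eq:formula}
\beta_i=\ad_{g_i}\lambda_{j(i)}\ad_{m(i)}\qquad(i=1,2)
\end{equation}
on $A$.

Fix $i$, and write $j=j(i)$ and $\psi=\ad_{g_i}^{-1}\beta_i$. Thus $\psi$ maps $A$ into $\stab(v_j)\cong H$. Enlarge $B$ so that $[u_1,u_2]$ embeds in $X[x]$ for all admissible $x$. By \eqref{eq:persist}, the image of $\beta_i(x)$ in $G[x]$ fixes both ends of this embedded path, and so it fixes the image of $f_i$. Hence
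\[
\psi(x)\in\lambda_j(\Gamma[x])\leq\lambda_j(M\ast\langle x\rangle).
\]
This holds in $G$ as well as in $G[x]$, because $\stab(v_j)$ embeds in both. So Lemma \ref{lem:word} applies. If $\psi(A)\leq\lambda_j(M)$ then $\psi(x)\in\lambda_j(\Gamma[x]\cap M)=\stab(e)$ for every admissible $x$. As these elements generate $A$, we would have $f_i\subseteq Y_i$, which is false. The other alternative of Lemma \ref{lem:word} is \eqref{eq:formula}.

\step{Step 3: the formula holds on $\Pi$.}
Apply Step 2 to an envelope $A'\geq A$, and mark the resulting objects with primes. We have $u_i'\in Y_i'\subseteq Y_i$. If $u_i'\neq u_i$ then $f_i'\subseteq[u_i',u_i]\subseteq Y_i$, so $\beta_i(A)$ fixes $f_i'$. Formula \eqref{eq:formula} for $A'$ then gives $A_{j'(i)}\leq\Gamma_{j'(i)}$, which is impossible for an envelope. So $u_i'=u_i$ for both $i$, and we may use the same $g_i$ and $j(i)$ for $A'$. As $A_{j(i)}$ is centreless, $m'(i)=m(i)$. The groups $A'$ cover $\Pi$, so \eqref{eq:formula} holds on $\Pi$.

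We record two consequences. Put
\[
H'=\alpha(H),\quad w_1=u_1,\quad d_1=f_1,\quad w_2=\alpha(t)u_2,\quad d_2=\alpha(t)f_2.
\]
Then $\alpha(\Lambda_i)\leq H'$ fixes the endpoint $w_i$ of the edge $d_i$. First, $\beta_i(\Gamma)=\stab(f_i)$ by \eqref{eq:formula}, and so
\begin{equation}\label{eq:edge}
\stab(d_i)=\alpha(\Gamma_i).
\end{equation}
Second, \emph{$\alpha(\Lambda_i)$ fixes no edge}. Indeed, by \eqref{eq:formula} it is conjugate in $G$ to $\Lambda_{j(i)}$. If $\Lambda_{j(i)}$ fixed an edge then it would fix an edge at $v_1$. This would give $\Lambda_{j(i)}\leq h\Gamma_lh^{-1}\lneq h\Lambda_lh^{-1}$ for some $h\in H$ and $l\in\{1,2\}$, contrary to maximality.

Let $S$ be the convex hull of $H'w_1\cup H'w_2$. It is an $H'$-invariant subtree of $X$.

\step{Step 4: neither $d_1$ nor $d_2$ lies in $S$.}
Suppose that $d=d_i$ lies in $S$, and write $w=w_i$ and $\Lambda=\alpha(\Lambda_i)$. We contradict the fact that $\Lambda$ is a maximal locally free subgroup of $H'$.

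Take any admissible $x$ and put $b=\alpha(x_i)\in\Lambda$. We have $x_i\notin\Gamma_i$ and $\Gamma_i\cap x_i\Gamma_ix_i^{-1}=1$. By \eqref{eq:edge}, $J=d\cup bd$ is a path of length two, with midpoint $w$, whose pointwise stabiliser is trivial.

As $d\subseteq S$, the edge $d$ separates $w$ from some vertex $w'\in H'w_1\cup H'w_2$. This vertex is fixed by a subgroup of $H'$ which fixes no edge. So some $a\in H'$ fixes $w'$ and moves the first edge of $[w',w]$. The fixed subtree of $a$ is separated from $w$ by $d$, and that of $bab^{-1}$ is separated from $w$ by $bd$. A product of two elliptic elements with disjoint fixed subtrees is hyperbolic, and its axis contains the path between these subtrees. Thus $z=abab^{-1}\in H'$ is hyperbolic and its axis contains $J$.

Put $o=z^2w$. The paths $[w,o]$ and $[o,z^4w]$ contain $zJ$ and $z^3J$ respectively. So every non-trivial element of $\Lambda$ or of $z^4\Lambda z^{-4}$ moves $o$. Let $D$ and $D'$ be the components of $X\setminus\{o\}$ containing $w$ and $z^4w$; they are disjoint. If $1\neq h\in\Lambda$ and $y\in D'$ then $[w,hy]$ passes through $ho$. This vertex differs from $o$ and has the same distance from $w$, so $[w,hy]$ misses $o$. Thus $hD'\subseteq D$. In the same way, non-trivial elements of $z^4\Lambda z^{-4}$ map $D$ into $D'$. By ping-pong, $H'$ contains the free product $\Lambda\ast z^4\Lambda z^{-4}$. This group is locally free and properly contains $\Lambda$, a contradiction.

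\step{Step 5: $d_1$ and $d_2$ lie in different $H'$-orbits.}
Suppose that $\alpha(h)d_2=d_1$ with $h\in H$. By Step 4, $w_i$ is the only endpoint of $d_i$ in $S$, so $\alpha(h)w_2=w_1$. Hence $g_1^{-1}\alpha(ht)g_2$ preserves $e$ and sends $v_{j(2)}$ to $v_{j(1)}$. It follows that $j(1)=j(2)=:j$, and that $\alpha(ht)g_2=g_1\lambda_j(k)$ for some $k\in\Gamma$. With $n=m(1)^{-1}km(2)$, formula \eqref{eq:formula} gives
\[
\alpha\ad_{ht}\lambda_2=\ad_{\alpha(ht)}\beta_2=\ad_{g_1}\lambda_j\ad_{km(2)}=\alpha\lambda_1\ad_n.
\]
That is, $hx_2h^{-1}=n_1x_1n_1^{-1}$ for all $x\in\Pi$. In type I this is absurd. In type II it implies that $\phi$ is inner, because $\Lambda_1$ is determining, and this is again a contradiction.

\step{Step 6: $S$ is a vertex with stabiliser $H'$, and $[u_1,u_2]$ is an edge.}
To a vertex $v=gv_1$ of $X$ assign the subtree $S_v=\alpha(g)S$. To an edge $ge$ assign the path $I_{ge}=\alpha(g)[u_1,u_2]$. These assignments are well defined, since $H'$ preserves $S$ and $\alpha(\stab(e))$ fixes $u_1$ and $u_2$. The path $I_{ge}$ joins $S_{gv_1}$ to $S_{gv_2}$.

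The edges at $v_1$ are $he$ for $h\in H/\Gamma_1$ and $hte$ for $h\in H/\Gamma_2$. The corresponding paths start from $S$ along the edges $\alpha(h)d_1$ and $\alpha(h)d_2$ respectively. These edges lie outside $S$ by Step 4, and they are pairwise distinct by \eqref{eq:edge} and Step 5. By equivariance the same is true at every vertex.

Let $v\neq v'$ be vertices. We can join any point of $S_v$ to any point of $S_{v'}$ by following the paths $I_\epsilon$, for the successive edges $\epsilon$ of $[v,v']$, and connecting them by geodesics inside the subtrees assigned to the vertices of $[v,v']$. By the previous paragraph this route does not backtrack. Hence
\begin{equation}\label{eq:distance}
\operatorname{dist}(S_v,S_{v'})\geq\operatorname{dist}(u_1,u_2)\operatorname{dist}(v,v').
\end{equation}
As $\alpha$ is surjective, it follows that every $g\in G$ with $gS\cap S\neq\emptyset$ lies in $H'$. If $S$ contained an edge $ge$ then $H'$ would contain $gHg^{-1}$ and $gtg^{-1}$, giving $H'=G$. This is impossible, so $S$ is a single vertex, and its stabiliser is $H'$. Every vertex of $X$ now has the form $S_v$. Applying \eqref{eq:distance} to two adjacent ones gives $\operatorname{dist}(u_1,u_2)=1$.

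\step{Step 7: conclusion.}
After composing $\alpha$ with an inner automorphism we may assume that $[u_1,u_2]=e$, and take $g_1=g_2=1$. By Step 6 we have $\alpha(H)=\stab(u_1)$ and $\alpha(t)u_2=u_1$.

Suppose first that $u_1=v_2$ and $u_2=v_1$. Then there are $\delta\in\aut(H)$ and $c\in H$ with $\alpha(h)=t^{-1}\delta(h)t$ for $h\in H$, and $\alpha(t)=t^{-1}c$. Formula \eqref{eq:formula} becomes
\[
\delta(x_1)=\ad_{m(1)_2}(x_2),\qquad c^{-1}\delta(x_2)c=\ad_{m(2)_1}(x_1)\qquad(x\in\Pi).
\]
In type I this is absurd. In type II, since $\Lambda_1$ is determining, it says that $\delta\phi^{-1}$ and $\delta\phi$ are inner. Then $\phi^2$ is inner, a contradiction.

So $u_i=v_i$. Then $\alpha(H)=H$ and $\alpha(t)\in Ht$, so $\alpha$ is induced by some $\gamma'\in P$. By \eqref{eq:formula}, for $x\in\Pi$ the $i$th coordinate of $\gamma'\cdot x$ is that of $\ad_{m(i)}(x)$. Let $x$ be admissible. By \eqref{eq:persist} and \eqref{eq:britton}, $\gamma'\cdot x$ lies in the matching $M\ast\langle x\rangle$, whose elements are determined by either coordinate. So $\ad_{m(1)}(x)=\ad_{m(2)}(x)$ in $M\ast\langle x\rangle$, and therefore $m(1)=m(2)=:m$. Now $\gamma=\mu_m^{-1}\gamma'$ fixes $\Pi$ pointwise, as required.
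\end{proof}

\section{The construction underlying Theorem \ref{thm:main}}\label{sec:construction}

We now build the HNN-extensions. The subgroups $R^{(n)}$ in the next theorem are needed only for Theorem \ref{thm:centre}; elsewhere they may be taken to be trivial.

\begin{theorem}\label{thm:construction}
Let $\Pi$ be of type I or II, and put $C=C(\Lambda_1,\Lambda_2)$. Let $Q$ be a countable group and let $R^{(1)},R^{(2)},\ldots\lneq\Pi$. There are a free matching $M\leq\Pi$ and a proper matching $\Gamma\trianglelefteq M$ with $M/\Gamma\cong Q$ such that, for $G=G_\Gamma$:
\begin{enumerate}
\item some basis of $M$ contains distinct elements $y^{(1)},y^{(2)},\ldots$ with $y^{(n)}\in\Gamma\setminus R^{(n)}$;
\item every automorphism of $G$ has the form $\ad_g\mu_m\gamma$ with $g\in G$, $m\in M$, $\gamma\in C$;
\item $\out(G)\cong Q\times C$ and $\aut(G)\cong G\rtimes(Q\times C)$.
\end{enumerate}
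\end{theorem}

\begin{proof}
A \emph{stage} is a triple $(M',\pi',B')$ consisting of a small matching $M'$, a homomorphism $\pi'\colon M'\to Q$ and a finite set $B'\subseteq H$. A stage $(M'',\pi'',B'')$ \emph{extends} it if $M'$ is a free factor of $M''$, $\pi''|_{M'}=\pi'$, $B'\subseteq B''$, and $M''_i\cap B'=M'_i\cap B'$ for $i=1,2$. Extension is reflexive and transitive.

Let $\mathbf{s}$ consist of $t$ and a finite generating set of $H$. For a matching $\Delta$, let $N_\Delta$ be the kernel of $F(\mathbf{s})\to G_\Delta$. A \emph{candidate} is a pair $(\xi,\eta)$ of endomorphisms of $F(\mathbf{s})$. It is \emph{valid} for $\Delta$ if all the words
\begin{equation}\label{eq:words}
\xi(r),\quad\eta(r),\quad s^{-1}\xi\eta(s),\quad s^{-1}\eta\xi(s)\qquad(r\in N_\Delta,\ s\in\mathbf{s})
\end{equation}
lie in $N_\Delta$. Equivalently, $\xi$ and $\eta$ induce mutually inverse automorphisms of $G_\Delta$. Every automorphism of $G_\Delta$ arises from a valid candidate. There are countably many candidates; enumerate them. Also list the elements of $Q$ as $q_1,q_2,\ldots$, allowing repetition.

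Start with the trivial matching and the empty set. In round $n$ we extend the current stage three times.
\begin{itemize}
\item[(a)] Adjoin an admissible element and map it to $q_n$.
\item[(b)] Choose an envelope which is not contained in $R^{(n)}$. By Lemma \ref{lem:admissible}(3) it contains an admissible element $y^{(n)}\notin R^{(n)}$. Adjoin $y^{(n)}$ and map it to $1$.
\item[(c)] Suppose that there is an extension $(M',\pi',B')$ such that the $n$th candidate is not valid for $\Gamma'=\ker\pi'$. Pass to this extension, and pick a word in \eqref{eq:words} which is non-trivial in $G_{\Gamma'}$. Add to $B'$ the finite set which Lemma \ref{lem:stable} provides for this word. We say that the candidate has been \emph{destroyed}. If there is no such extension, do nothing.
\end{itemize}

Let $M$ be the union of the resulting matchings, let $\pi\colon M\to Q$ be the union of the homomorphisms, and put $\Gamma=\ker\pi$. Each matching is a free factor of the next, so $M$ is a free matching and (1) holds. By (a), $\pi$ is surjective. As $H$ is finitely generated and no small matching projects onto $H$, the matching $\Gamma$ is proper.

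For each stage $(M',\pi',B')$ in the sequence we have $M_i\cap B'=M'_i\cap B'$ and $\Gamma\cap M'=\ker\pi'$. Hence $\Gamma_i\cap B'=(\ker\pi')_i\cap B'$. Thus the words picked in (c) are non-trivial in $G$, and no destroyed candidate is valid for $\Gamma$.

Consider an automorphism of $G$, arising from the $n$th candidate $(\xi,\eta)$. Let $(M',\pi',B')$ be the stage reached after part (b) of round $n$, and put $\Gamma'=\ker\pi'$. The candidate was not destroyed. So it is valid for $\Gamma'$, and also for $\Gamma'[x]$ whenever $x$ is admissible, because $\Gamma'[x]$ is the kernel of the extension of $\pi'$ which sends $x$ to $1$. Since $\lambda_1(x)=\lambda_2(x)$ in $G_{\Gamma'[x]}$, the automorphism of $G_{\Gamma'}$ induced by $\xi$ satisfies \eqref{eq:persist}. By Proposition \ref{prop:rigid} it equals $\ad_g\mu_m\gamma$ with $m\in M'$ and $\gamma\in C$. This equality descends to the quotient $G$, which proves (2).

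If $\mu_m\gamma=1$ with $m\in M$ and $\gamma\in C$ then $m$ centralises $\Pi$. So $m=1$ and $\gamma=1$. Part (3) now follows from Lemma \ref{lem:out}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be a maximal locally free subgroup containing a non-abelian free subgroup $F$. Apply Theorem \ref{thm:construction} to $\Pi=\Lambda\times\Lambda$. The group $C=C(\Lambda,\Lambda)$ is countable and independent of $Q$. If $F$ is determining then so is $\Lambda$, and $C\cong Z(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
Suppose that $\phi^2$ is not inner. Let $\Lambda_1$ be a maximal locally free subgroup containing the given determining subgroup, and apply Theorem \ref{thm:construction} in type II. Both $\Lambda_1$ and $\phi(\Lambda_1)$ are determining, so $C=1$. Moreover $G_\Gamma=H\ast_{(\Gamma_1,\phi)}$.

Suppose that $\phi^2=\ad_c$. Extend $\phi$ to an automorphism of $H\ast\langle t\rangle$ by $t\mapsto ct^{-1}$. This sends each relator $r=tkt^{-1}\phi(k)^{-1}$ to $ct^{-1}r^{-1}tc^{-1}$, and so induces an automorphism of $H\ast_{(K,\phi)}$. It negates the exponent sum of $t$, so it is not inner.
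\end{proof}

\section{Centres and other obstructions}\label{sec:obstructions}

In this section we study when the factor $C$ can be removed. Recall that only countably many matchings are finitely generated. There are uncountably many isomorphism types of countable torsion-free groups, and likewise of countable torsion groups. In particular, if $\out(G_\Gamma)$ has torsion whenever $\Gamma$ is not finitely generated, then $H$ is not a Bumagin--Wise base.

\p{Finite centres}
To make the central twists inner we put the centre into the associated subgroups.

\begin{proof}[Proof of Theorem \ref{thm:centre}]
Write $Z=Z(H)$. Suppose that $H$ is a Bumagin--Wise base. Then $\out(G_\Gamma)$ is torsion-free for some proper matching $\Gamma$, so all central twists of $G_\Gamma$ are inner. By Lemma \ref{lem:inner}, for each $z\in Z$ there is $k\in\Gamma$ with $\mu_k=\mu_{(1,z)}$; that is, $k_1\in Z$ and $k_2k_1^{-1}=z$. So $k\mapsto k_2k_1^{-1}$ maps the matching $\Gamma\cap(Z\times Z)$ onto $Z$. This matching has order at most $|Z|$, so the map is bijective. Hence the matching is the graph of a fixed-point-free automorphism of $Z$.

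Conversely, let $\Delta\leq Z\times Z$ be the graph of a fixed-point-free automorphism, and let $Q$ be countable. Then $k\mapsto k_2k_1^{-1}$ is a bijection $\Delta\to Z$. We use bars for images modulo $Z$. The given free subgroup embeds in $\overline H$, and its image lies in a maximal locally free subgroup $\overline\Lambda$. The full preimage $\Lambda\leq H$ of $\overline\Lambda$ is determining.

Let $\gamma^{(1)},\gamma^{(2)},\ldots$ be the (possibly finite or empty) list of elements of $P$ which act trivially on $\overline\Lambda\times\overline\Lambda$ but not on $\Lambda\times\Lambda$. The formula $\chi^{(n)}(x)=x^{-1}(\gamma^{(n)}\cdot x)$ defines a non-trivial homomorphism $\Lambda\times\Lambda\to Z\times Z$. It acts coordinatewise, so its image is a product of two subgroups of $Z$ and cannot lie in $\Delta$. Thus $L^{(n)}=(\chi^{(n)})^{-1}(\Delta)$ is not all of $\Lambda\times\Lambda$. Let $R^{(n)}$ be the image of $L^{(n)}$ if this image is not all of $\overline\Lambda\times\overline\Lambda$. For all other $n$, let $R^{(n)}$ be trivial.

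Apply Theorem \ref{thm:construction} to $\overline H$ and $\overline\Lambda\times\overline\Lambda$. We obtain $\overline\Gamma\trianglelefteq\overline M$ and basis elements $\overline y^{(n)}$. Lift this basis to $\Lambda\times\Lambda$ so that $y^{(n)}\notin L^{(n)}$. If $L^{(n)}$ does not map onto $\overline\Lambda\times\overline\Lambda$ then any lift will do. If it does, then it does not contain $Z\times Z$, so some lift will do. Let $M$ be generated by $\Delta$ and the lifted basis, and let $\Gamma$ be the preimage of $\overline\Gamma$ in $M$. Then $M\cap(Z\times Z)=\Delta$, so $M$ is a matching. Also $\Gamma$ is proper, $M/\Gamma\cong Q$, and $\Gamma$ lies in no $L^{(n)}$.

Put $G=G_\Gamma$. Then $Z\trianglelefteq G$ and $G/Z=G_{\overline\Gamma}$. A finite normal subgroup of $G/Z$ fixes a vertex of $X_{\overline\Gamma}$, hence every vertex. It is therefore trivial, as the edge groups are free. So $Z$ is the largest finite normal subgroup of $G$, and it is characteristic.

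Let $\alpha\in\aut(G)$. After composing with some $\mu_m^{-1}\ad_g^{-1}$, $m\in M$, we may assume that $\alpha$ induces an element of $C(\overline\Lambda,\overline\Lambda)$ on $G/Z$. Then $\alpha(H)=H$ and $\alpha(t)\in Ht$. So $\alpha$ is induced by some $\gamma\in P$ acting trivially on $\overline\Lambda\times\overline\Lambda$, and $\gamma\cdot\Gamma\leq\Gamma$ by \eqref{eq:britton}. If $\gamma=\gamma^{(n)}$ then $\chi^{(n)}(\Gamma)\leq\Gamma\cap(Z\times Z)=\Delta$, contrary to $\Gamma\not\leq L^{(n)}$. So $\gamma\in C(\Lambda,\Lambda)$, and hence $\gamma$ is a central twist. Thus $\gamma=\mu_k$ for some $k\in\Delta$.

We have shown that every automorphism of $G$ has the form $\ad_g\mu_m$ with $m\in M$. The map $\mu$ is injective on $M$, because $\Delta$ contains no non-trivial element $(z,z)$. Lemma \ref{lem:out}, with $C=1$, gives $\out(G)\cong Q$ and $\aut(G)\cong G\rtimes Q$.
\end{proof}

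\p{A simple counterexample}
We use a case of Obraztsov's embedding theorem \cite[Theorem 35.1]{Ols}: any two non-trivial countable groups without involutions embed in a two-generator simple group in which every proper subgroup is either cyclic or conjugate into one of the two given groups.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $H$ be obtained in this way from $F_2\times\Z/3\Z$ and $\Z/3\Z$. Let $\Gamma$ be a matching which is not finitely generated. Then $\Gamma_2$ is conjugate into $F_2\times\Z/3\Z$, so it is centralised by an element $c$ of order three. Thus $\mu_{(1,c)}$ induces an automorphism of $G_\Gamma$ of order three. It is not inner, by Lemma \ref{lem:inner}, since $\mu$ is injective and $(1,c)\notin\Gamma$. So $\out(G_\Gamma)$ has torsion.
\end{proof}

\p{Free associated subgroups}
For HNN-extensions over free subgroups there is an exact criterion.

\begin{theorem}\label{thm:criterion}
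For a finitely generated group $H$ the following are equivalent.
\begin{enumerate}
\item Every countable group is isomorphic to $\out(G_\Gamma)$ for some free matching $\Gamma$.
\item $Z(H)=1$, and $\out(G_\Gamma)=1$ for some free matching $\Gamma$.
\item $C(L_1,L_2)=1$ for some non-abelian free subgroups $L_1,L_2\leq H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be a proper matching. By Lemma \ref{lem:inner}, an element of $C(\Gamma_1,\Gamma_2)$ which is inner in $G_\Gamma$ equals $\mu_k$ with $k\in Z(\Gamma)$. So if $\Gamma$ is non-abelian and free then $C(\Gamma_1,\Gamma_2)$ embeds in $\out(G_\Gamma)$, and hence so does $Z(H)$.

Assume (1). By counting, some torsion group and some torsion-free group are realised by free matchings of infinite rank. The group $Z(H)$ embeds in both, so (2) holds.

Assume (2). Then $H\neq1$, since $\out(\Z)\neq1$. If $H$ is free, take $L_1=L_2=H$. Otherwise $\Gamma$ is proper. If $\Gamma$ were cyclic or trivial then some $c\neq1$ would centralise $\Gamma_2$, and $\mu_{(1,c)}$ would not be inner, as in the previous proof. So $\Gamma$ is non-abelian and $C(\Gamma_1,\Gamma_2)=1$. This is (3).

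Assume (3). Choose maximal locally free subgroups $\Lambda_i\geq L_i$. Then $C(\Lambda_1,\Lambda_2)=1$, and Theorem \ref{thm:construction} in type I gives (1).
\end{proof}

\section{Determining free subgroups}\label{sec:determining}

In this section we prove Proposition \ref{prop:examples} and Corollary \ref{cor:list}. We choose infinitely many ping-pong partners, each meeting one requirement. This idea is due to Margulis--Soifer \cite{MS}.

\begin{lemma}\label{lem:pingpong}
Let $H$ act on a set with disjoint non-empty subsets $U$ and $W$. Suppose that some $b\in H$ satisfies $b^nU\subseteq W$ for all $n\neq0$, and that
\[
\Sigma=\{a\in H:a^nW\subseteq U\text{ for all }n\neq0\}
\]
generates $H$. Then $H$ has a determining free subgroup of infinite rank.
\end{lemma}

\begin{proof}
List the countably many automorphisms of $H$ as $\delta_1,\delta_2,\ldots$, allowing repetition. As $b^n\Sigma b^{-n}$ generates $H$, we can choose $h_n\in b^n\Sigma b^{-n}$ so that $\delta_n(h_n)\neq h_n$ whenever $\delta_n\neq1$. The $h_n$ generate a determining subgroup. The sets $b^nU$ are pairwise disjoint, and for $r\neq n$ every non-zero power of $h_n$ maps $b^rU\subseteq b^nW$ into $b^nU$. By ping-pong, the $h_n$ form a free basis.
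\end{proof}

\p{Contracting elements}
Let $H$ act by homeomorphisms on a Hausdorff space. Call $a\in H$ \emph{contracting} if, for each sign, there are a closed set $E_a^\pm$ and a fixed point $p_a^\pm\notin E_a^\pm$ of $a$ such that $a^{\pm n}\to p_a^\pm$ locally uniformly outside $E_a^\pm$ as $n\to\infty$. We also require $p_a^+\neq p_a^-$, which forces $p_a^\mp\in E_a^\pm$. If $E_a^\pm=\{p_a^\mp\}$ then $a$ is a \emph{north--south} element with \emph{poles} $p_a^\pm$.

\begin{lemma}\label{lem:contracting}
Suppose that $a,b\in H$ are contracting, that $p_a^\pm\notin E_b^+\cup E_b^-$, and that $p_b^\pm\notin E_a^+\cup E_a^-$. If
\[
\Omega=\{h\in H: hp_a^+\notin E_a^+,\ h^{-1}p_a^-\notin E_a^-\}
\]
generates $H$ then $H$ has a determining free subgroup of infinite rank.
\end{lemma}

\begin{proof}
Choose neighbourhoods $U^\pm$ of $p_a^\pm$ and $W$ of $\{p_b^+,p_b^-\}$, with $U=U^+\cup U^-$ disjoint from $W$. Take them so small that $a^{\pm n}\to p_a^\pm$ uniformly on $W\cup U^\pm$, and $b^{\pm n}\to p_b^\pm$ uniformly on $U$. After replacing $b$ by a power we have $b^nU\subseteq W$ for all $n\neq0$.

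Let $h\in\Omega$. For large $n$, the set $ha^n(W\cup U^+)$ lies in any given neighbourhood of $hp_a^+\notin E_a^+$. Hence $a^nha^n$ maps $W\cup U^+$ into $U^+$ for large $n$. Similarly its inverse maps $W\cup U^-$ into $U^-$. So $a^nha^n$ lies in the set $\Sigma$ of Lemma \ref{lem:pingpong}, as does $a^n$. Thus $h\in\langle\Sigma\rangle$, and Lemma \ref{lem:pingpong} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Note that $\Omega$ generates $H$ if it meets $h\Omega$ for every $h\in H$.

Suppose that $H$ has north--south elements $a,b$ with no common pole. The complement of $\Omega$ is $\{h:hp_a^+=p_a^-\}$, which is empty or a coset of the stabiliser of $p_a^+$. This stabiliser has infinite index, since the $\langle b\rangle$-orbit of $p_a^+$ is infinite. So $\Omega$ meets all its translates, and Lemma \ref{lem:contracting} applies.

This proves (1), because loxodromic isometries act as north--south elements on the Gromov boundary \cite[Section 6.1]{DSU}. It also proves (2); see \cite{CFP} for the definitions. For $T$ acting on $\mathbb{R}/\Z$, take an element which fixes $0$ and $1/2$ and moves all other points towards $1/2$, together with its conjugate by the rotation through $1/4$. For $V$ acting on infinite binary words, take
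\[
00w\mapsto0w,\qquad 01w\mapsto10w,\qquad 1w\mapsto11w,
\]
together with its conjugate by $0w\leftrightarrow1w$.

For (3) we use the following consequence of \cite[Theorem 4.3]{BG}. A finitely generated linear group which is not virtually soluble has a representation in $\mathrm{PGL}_d(k)$, for some local field $k$ and $d\geq2$, such that every finite-index subgroup acts irreducibly, and such that some element and its inverse are both proximal. (Proximal means that there is a unique eigenvalue of maximal absolute value, and it is simple.) So $H$ has such a representation. It contains a contracting element $a$ for the action on $\mathbb{P}(k^d)$, with $E_a^\pm$ hyperplanes.

Pull the Zariski topology back to $H$. The irreducible components of $H$ are the cosets of a finite-index subgroup, and this subgroup acts irreducibly. So for every point $p$ and hyperplane $E$, the open set $\{h:hp\notin E\}$ meets each component and is dense. The same is true of its inverse. It follows that some conjugate $b$ of $a$ is in the position required by Lemma \ref{lem:contracting}. It also follows that $\Omega$ is open and dense, and so meets all its translates.
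\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Acylindrically hyperbolic groups have independent loxodromic elements and finite centre \cite{Osi}. The centre of $\mathrm{SL}_n(\Z)$ is trivial for odd $n$ and has order two for even $n$. The groups $T$ and $V$ are finitely generated, infinite and simple \cite{CFP}. So (1), (3) and (4) follow from Proposition \ref{prop:examples} and Theorem \ref{thm:centre}.

If $1/p+1/q+1/r<1$ then $T_{p,q,r}$ is a non-elementary Fuchsian group. It is centreless, and Proposition \ref{prop:examples} and Theorem \ref{thm:main} apply. Otherwise it is finite or virtually $\Z^2$, and so has only countably many HNN-extensions. Finally, as in \cite{Log}, let $\phi$ be the automorphism $a\mapsto b$, $b\mapsto(ab)^{-1}$ of $T_{p,p,p}$. It acts with order three on the abelianisation $(\Z/p\Z)^2$. So $\phi^2$ is not inner, and Theorem \ref{thm:induced} applies when $p\geq4$.
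\end{proof}

\section{Questions}

\p{Groups without free subgroups}
A group without non-abelian free subgroups may still have uncountably many HNN-extensions, so counting does not answer the following.

\begin{question}
Does every Bumagin--Wise base contain a non-abelian free subgroup?
\end{question}

\p{Infinite centres}
Both halves of the proof of Theorem \ref{thm:centre} use that the centre is finite.

\begin{question}
Is $F_2\times\Z$ a Bumagin--Wise base? What about the braid groups on at least three strands?
\end{question}

\p{Functoriality}
In Theorem \ref{thm:construction} the matching $M$ depends on $Q$.

\begin{question}
Can a single matching $M$ be used for all countable groups $Q$? Can the construction then be made functorial in the sense of \cite{Log}?
\end{question}

\end{document}
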